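\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[The length formula for associative algebras]
{A short proof of the length formula for associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Longest chains of subgroups have been studied for finite groups and for
algebraic groups, and Sercombe and Shalev carried this study over to
algebras. They found a formula for the length of a longest chain of
subalgebras in a finite dimensional associative algebra over any field.
Their proof depends on the classification of the maximal subalgebras of a
simple algebra. We give a short proof of the formula, in the same
generality, which assumes only Wedderburn's structure theorem.
\end{abstract}

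\maketitle

\section{Introduction}

Let $k$ be an arbitrary field. By an \textit{algebra} we mean a finite
dimensional associative $k$-algebra. Neither algebras nor subalgebras need
have an identity, and $\dim$ means dimension over $k$. A \textit{chain} of
length $s$ in an algebra $A$ is a strictly decreasing sequence of
subalgebras $A=A_0>A_1>\dots>A_s=0$.

The \textit{length} $l(A)$ is the greatest length of a chain in $A$. A
longest chain cannot be refined, so this agrees with the definition by
unrefinable chains in \cite{SS}.

For the corresponding invariant of finite groups see \cite{BLS2}, and for
algebraic groups see \cite{BLS1,Se}. The length of an associative algebra
was introduced by Sercombe and Shalev \cite{SS}. They deduced from a theorem
of Lee and Liu \cite{LL} that it can be finite only in finite dimension, and
there they determined it in terms of the Wedderburn decomposition.

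We recall Wedderburn's Theorem (see Chapters II and III of \cite{A}), which
is the only result that we use without proof. Every algebra $A$ has a
largest nilpotent ideal $J(A)$, its Jacobson radical, and $A/J(A)$ is a
direct product, possibly empty, of matrix algebras $M_n(D)$ over division
algebras $D$.

Our aim is a short proof of the length formula, Theorem 1.2 of \cite{SS}.

\begin{thm}[Sercombe--Shalev]\label{length}
Suppose that $A$ is an algebra and that
$A/J(A)\cong\prod_{i=1}^m M_{n_i}(D_i)$ with each $D_i$ a division algebra.
Then
\[
l(A)=\dim J(A)+\sum_{i=1}^m
\left(n_i-1+\binom{n_i}{2}\dim D_i+n_i\,l(D_i)\right).
\]
\end{thm}

For example, $l\big(M_n(k)\big)=n(n+1)/2+n-1$ over every field $k$.

Write $T_n(D)$ for the algebra of upper triangular matrices in $M_n(D)$, and
$U_n(D)$ for its ideal of matrices with zero diagonal. The conjugates of
$\prod_i T_{n_i}(D_i)$ are the \textit{Borel subalgebras} of
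$\prod_i M_{n_i}(D_i)$. We also recover Corollary 1.4 of \cite{SS}, which
parallels the formula for algebraic groups in \cite{BLS1}.

\begin{cor}\label{borel}
In the notation of Theorem \ref{length}, every Borel subalgebra $B$ of
$A/J(A)$ satisfies $l(A)=\dim J(A)+l(B)+\sum_{i=1}^m(n_i-1)$. Moreover,
$l(B)=\dim B$ when every $D_i$ is $k$.
\end{cor}

The only earlier proof of Theorem \ref{length} known to us is the original
one. It reduces to $A=M_n(D)$ and applies the classification of the maximal
subalgebras of $A$ by Iovanov and Sistko \cite{IS}, which extends work of
Racine \cite{R} on central simple algebras. A maximal subalgebra is either
conjugate to a block triangular one or isomorphic to some $M_t(\Delta)$.
Those of the second kind are ruled out in five numerical cases, using the
inductive hypothesis together with bounds for $t$ and $l(\Delta)$.

We follow \cite{SS} in the reduction to $M_n(D)$ and in computing the length
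of a block triangular subalgebra. The new step is Lemma \ref{exchange},
where we look two terms down a longest chain $A>B>C>\cdots$. If $C$ has a
non-trivial invariant subspace then $B$ can be exchanged for the stabiliser
of that subspace. If not, the dimension has at least halved twice, and $C$
is too small to be longer than $U_n(D)$. So we never need to compute the
length of a proper simple subalgebra. This removes the classification, the
bounds for $t$ and $l(\Delta)$, and the five cases.

\section{Preliminaries}

Both parts of our first lemma appear in \S2 of \cite{SS}. Part $(i)$ is
proved by the same standard argument as there. For part $(ii)$ we use a flag
of subspaces in place of the Frattini subalgebra.

\begin{lemma}\label{additive}
Let $A$ be an algebra.

$(i)$ For every ideal $I$ of $A$ we have $l(A)=l(I)+l(A/I)$.

$(ii)$ If $A$ is nilpotent then $l(A)=\dim A$.
\end{lemma}

\begin{proof}
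$(i)$ The preimage of a chain in $A/I$, followed by a chain in $I$, is a
chain in $A$. So $l(A)\ge l(I)+l(A/I)$. On the other hand, every subalgebra
$B$ of $A$ satisfies
\[
\dim B=\dim(B\cap I)+\dim\big((B+I)/I\big).
\]
Hence at each step of a chain in $A$, the intersection with $I$ or the image
in $A/I$ strictly decreases. The former happens at most $l(I)$ times and the
latter at most $l(A/I)$ times.

$(ii)$ A subspace $X$ with $A^{i+1}\subseteq X\subseteq A^i$ is a
subalgebra, because $X^2\subseteq A^{i+1}$. Refining
$A\supseteq A^2\supseteq\dots\supseteq 0$ to a complete flag of subspaces
therefore gives a chain of length $\dim A$. No chain can be longer.
\end{proof}

Now let $D$ be a division algebra and let $n\ge2$. The algebra $M_n(D)$ acts
faithfully on the left of the right $D$-space $V=D^n$ of column vectors. A
subalgebra of $M_n(D)$ is \textit{reducible} if it leaves invariant some
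$D$-subspace other than $0$ and $V$, and \textit{irreducible} otherwise.
Since $n\ge2$, the zero subalgebra is reducible.

The next lemma is a form of Lagrange's theorem, and the arguments in its
proof are classical. For maximal subalgebras of $M_n(D)$, the same
divisibility is obtained in \cite{SS} from the classification.

\begin{lemma}\label{lagrange}
Let $C\le B$ be subalgebras of $M_n(D)$ with $C$ irreducible. Then $\dim C$
divides $\dim B$. In particular, if $C<B$ then $\dim C\le(\dim B)/2$.
\end{lemma}

\begin{proof}
If $I$ is a non-zero ideal of $C$ then $IV$ is a non-zero $C$-invariant
$D$-subspace, so $IV=V$ and $I$ is not nilpotent. Thus $J(C)=0$, and by
Wedderburn's Theorem $C$ is a non-empty product of matrix algebras over
division algebras. Take $I$ to be one of the factors. Its identity element
fixes $IV=V$ pointwise, so it is the identity matrix $1$. As $I$ is an ideal
of $C$, we get $C=I\cong M_t(\Delta)$ for some $t$ and some division algebra
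$\Delta$.

Let $e_{ij}$ $(1\le i,j\le t)$ be the matrix units of $C$. Since
$\sum_i e_{ii}=1$, we have $B=\bigoplus_{i,j}e_{ii}Be_{jj}$. The map
$x\mapsto e_{1i}xe_{j1}$ is a linear bijection from $e_{ii}Be_{jj}$ to
$e_{11}Be_{11}$, with inverse $y\mapsto e_{i1}ye_{1j}$. Hence
$\dim B=t^2\dim(e_{11}Be_{11})$. But $e_{11}Be_{11}$ is a left vector space
over $e_{11}Ce_{11}\cong\Delta$, so $\dim B$ is a multiple of
$t^2\dim\Delta=\dim C$.
\end{proof}

\section{Proof of Theorem \ref{length}}

Lemma \ref{additive} gives
$l(A)=\dim J(A)+\sum_{i=1}^m l\big(M_{n_i}(D_i)\big)$. So we may take
$A=M_n(D)$ with $D$ a division algebra. Setting $d:=\dim D$, we must show
that $l(A)$ equals
\[
f(n):=n-1+\binom n2 d+n\,l(D).
\]
We argue by induction on $n$. As $f(1)=l(D)$, assume that $n\ge2$.

For $0<r<n$, let $P_r<A$ be the subalgebra of block upper triangular
matrices with diagonal blocks of sizes $r$ and $n-r$. By extending a basis
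of an invariant subspace to a basis of $V$, we see that every reducible
subalgebra lies in a conjugate of some $P_r$. We have
$U_n(D)<T_n(D)\le P_r$ and $\dim A=n^2d$. Since $n\ge2$, it follows that
\begin{equation}\label{dims}
\dim P_r\ge\frac{n(n+1)d}{2}>\frac{\dim A}{2},
\qquad
\dim U_n(D)=\frac{n(n-1)d}{2}\ge\frac{\dim A}{4}.
\end{equation}

\begin{lemma}\label{exchange}
$l(A)=l(P_r)+1$ for some $r$ with $0<r<n$.
\end{lemma}

\begin{proof}
The chain $A>P_1>0$ shows that $l(A)\ge2$. Let $A>B>C$ be the start of a
longest chain, so that $l(A)=l(C)+2$. It is enough to find $r$ with
$l(C)<l(P_r)$, for then $l(A)\le l(P_r)+1\le l(A)$. In particular, we are
done if $C$ is properly contained in a conjugate of some $P_r$.

This is the case if $B$ is reducible. So let $B$ be irreducible. Then
$\dim B\le(\dim A)/2$ by Lemma \ref{lagrange}. If $C$ is reducible then it
lies in a conjugate of some $P_r$, and the inclusion is proper since
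$\dim C<(\dim A)/2<\dim P_r$. If $C$ is irreducible then a second
application of Lemma \ref{lagrange}, followed by \eqref{dims} and Lemma
\ref{additive}$(ii)$, gives
\[
l(C)\le\dim C\le\frac{\dim A}{4}\le\dim U_n(D)
=l\big(U_n(D)\big)<l(P_1).\qedhere
\]
\end{proof}

The upper right block of $P_r$ is an ideal with square zero and dimension
$r(n-r)d$, and the quotient by it is $M_r(D)\times M_{n-r}(D)$. Lemma
\ref{additive} and the inductive hypothesis now yield
\[
l(P_r)=r(n-r)d+f(r)+f(n-r)=f(n)-1,
\]
because $r(n-r)+\binom r2+\binom{n-r}2=\binom n2$. Hence $l(A)=f(n)$ by
Lemma \ref{exchange}, and Theorem \ref{length} is proved. \qed

\section{Proof of Corollary \ref{borel}}

The ideal $U_n(D)$ of $T_n(D)$ is nilpotent, and the quotient is a product
of $n$ copies of $D$. Since $B\cong\prod_{i=1}^m T_{n_i}(D_i)$, Lemma
\ref{additive} gives
\[
l(B)=\sum_{i=1}^m\left(\binom{n_i}{2}\dim D_i+n_i\,l(D_i)\right).
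\]
The first assertion follows on comparing this with Theorem \ref{length}.
When every $D_i$ is $k$, we have $\dim D_i=l(D_i)=1$ and the sum is
$\dim B$. \qed

\end{document}
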